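\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ddt}{\frac{\dd}{\dd t}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Ab}{\mathbb{A}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pt}{\partial_t}
\newcommand{\ptt}{\partial_{tt}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title[The oscillon attractor by frequency averaging]
{The attractor of the 3-dimensional oscillon equation by frequency averaging}
\author{Claude}
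\date{Autonomous unpublished manuscript}
\subjclass{Primary: 37L30, 35B41; Secondary: 35L71.}
\keywords{Oscillon equation, pullback attractor, critical growth, fractal dimension.}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Di Plinio, Duane and Temam that the Dirichlet problem for
$$\ptt u+\omega(t)\pt u-\mu(t)\Delta u+V'(u)=0$$
in a bounded domain of $\R^3$, with $V$ of critical growth, has a pullback global attractor. We write the energy inequality for the high modes of one solution and average it over the position of the cutoff. This gives a logarithmic bound on the high modes, and hence compactness.

When $1/\mu$ is bounded in the past, the same bound yields optimal regularity and finite fractal dimension, with no bootstrap. Two hypotheses of the original article turn out to be unnecessary, and $V\in C^2$ suffices.
\end{abstract}

\maketitle

\section{Introduction}

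Let $\Omega$ be a smooth bounded domain of $\R^3$. This article concerns the Dirichlet problem for
\begin{equation}\label{intro}
\ptt u+\omega(t)\pt u-\mu(t)\Delta u+V'(u)=0,\qquad x\in\Omega,\ t\in\R,
\end{equation}
a model for a scalar field in an expanding universe (see \cite{FGGIRS}). The potential may grow like $u^4$. This rate is critical: the map $u\mapsto V'(u)$ is then bounded from $H^1_0$ to $L^2$, but not compact. The coefficient $\mu(t)$ may tend to zero or to infinity as $t\to-\infty$, so the norm of the phase space has to depend on time.

The main theorem of Di Plinio, Duane and Temam \cite[Theorem 4.2]{DDT3} states that \eqref{intro} has a pullback global attractor, in the setting introduced in \cite{DDT1} and developed further in \cite{CPT}. Under additional hypotheses they also prove its optimal regularity and finite dimensionality. Their method belongs to the tradition of \cite{ACH,PZ}. Both the nonlinearity and the solution are split in two, and one of the resulting equations is estimated in fractional Sobolev spaces. Regularity is then gained in several steps, using a dissipation integral.

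The shortest alternatives known to us for the existence part are the energy method \cite{Ball,MRW}, recently used for pullback attractors in \cite{LMZZ}, and the method of contractive functions \cite{Kh,CL}, adapted to nonautonomous wave equations in \cite{SCD,MYZ,LCS}. Both avoid the splitting. Instead, they take a sequence of solutions, extract a limit by weak and space-time compactness, and pass to the limit in the nonlinear terms. They provide no modulus of compactness, and regularity is left to a separate argument.

We replace these procedures by an a priori estimate for a single solution. Let $P_\lambda$ project onto the eigenfunctions of $-\Delta$ with eigenvalue at most $\lambda$, and let $Q_\lambda=I-P_\lambda$. Up to lower order terms, the flux of energy into the high modes is bounded by a multiple of
$$\|Q_\lambda u\|_{L^2}\,\|\nabla P_\lambda\pt u\|_{L^2}.$$
For a given $\lambda$, the energy only shows that this product is bounded. However, its \emph{integral} against the infinite measure $\dd\lambda/\lambda$ is bounded as well, by Cauchy--Schwarz. Its mean over $1\le\lambda\le L$ is therefore $O(1/\log L)$, and this is the whole compactness argument. It uses no auxiliary evolution problem, fractional space or weak limit, and no embedding other than $H^1_0\subset L^6$. Since the bound is quantitative, it also leads quickly to regularity and finite dimensionality.

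Several ingredients are borrowed. The multiplier $\pt u+\eps u$ is classical \cite[Chapter IV]{Tem}. Compactness through smallness of the high modes is the criterion of \cite{MWZ,KL}. As in the energy method, we exploit the fact that the critical term is the time derivative of the potential energy. Energies truncated in frequency, and the choice of a good scale by pigeonholing, are familiar from harmonic analysis and dispersive equations \cite{CKSTT,Tao}. For the passage from compactness to regularity see \cite{HR,Pr}, and for the splitting of a solution into a small and a smooth part see \cite{Zel}. Estimate \eqref{Bphi} below is in the spirit of nonlinear interpolation \cite{Tar}, and the dimension is bounded by the method of short trajectories \cite{MP,CL}. Our contribution is the averaged estimate of Lemma \ref{lem:tail}, of which we know no earlier instance, and the short route to all three theorems that it provides.

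Section 2 recalls the abstract notions and Section 3 lists the assumptions. The results are stated in Section 4, with the same numbering as in \cite{DDT3}, and are proved in Sections 5 to 8. The new step is in Section 6. No result of the articles quoted above is used in the proofs.

\section{Attractors in time-dependent spaces}

We follow the terminology of \cite{DDT1}. Let $X_t$, $t\in\R$, be Banach spaces. For $D\subset X_t$ we write $\|D\|_{X_t}=\sup_{z\in D}\|z\|_{X_t}$.

\subsection*{Process}
This is a family of continuous maps $S(t,s):X_s\to X_t$, $s\le t$, with $S(t,t)=I$ and $S(t,\tau)S(\tau,s)=S(t,s)$ for $s\le\tau\le t$.

\subsection*{Pullback-bounded families and absorbers}
A family $\B=\{\B(t)\subset X_t\}$ is \emph{pullback-bounded} if $\sup_{s\le t}\|\B(s)\|_{X_s}<\infty$ for all $t$. A pullback-bounded family $\Ab$ is an \emph{absorber} if, for each pullback-bounded $\B$ and each $t$, we have $S(t,s)\B(s)\subset\Ab(t)$ for all sufficiently negative $s$.

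\subsection*{Time-dependent $\omega$-limit}
By a \emph{$\B$-sequence at time $t$} we mean a sequence $S(t,s_n)z_n$ with $s_n\to-\infty$ and $z_n\in\B(s_n)$. The set of limits of convergent $\B$-sequences at time $t$ is denoted by $\omega_\B(t)$.

\subsection*{Time-dependent global attractor}
A family of compact sets $\A(t)\subset X_t$ is a \emph{global attractor} if $S(t,s)\A(s)=\A(t)$ for $s\le t$ and
$$\lim_{s\to-\infty}\ \sup_{z\in\B(s)}\operatorname{dist}_{X_t}\big(S(t,s)z,\A(t)\big)=0$$
for every $t$ and every pullback-bounded $\B$.

\medskip
The following criterion is standard (compare \cite{DDT1,CPT}). We include its proof for completeness.

\begin{proposition}\label{prop:abstract}
Let $\Ab$ be an absorber. Suppose that, for every pullback-bounded $\B$, every $\B$-sequence has a convergent subsequence. Then $\A=\omega_\Ab$ is the only pullback-bounded global attractor, and $\A(t)\subset\Ab(t)$ for all $t$.
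\end{proposition}

\begin{proof}
Given a $\B$-sequence at time $t$, choose $n_1<n_2<\cdots$ such that $S(t-k,s_{n_k})z_{n_k}\in\Ab(t-k)$. The corresponding subsequence is an $\Ab$-sequence. Thus every $\B$-sequence has a limit point in $\A(t)$, which is the attraction property. Any sequence $y_k\in\A(t)$ lies within $1/k$ of an $\Ab$-sequence, so $\A(t)$ is compact.

Continuity gives $S(t,s)\A(s)\subset\A(t)$. Conversely, let $z=\lim S(t,s_n)z_n$ with $z_n\in\Ab(s_n)$. Then $z=S(t,s)y$, where $y\in\A(s)$ is any limit point of $S(s,s_n)z_n$.

Since $\Ab$ absorbs itself, $\A(t)\subset\overline{\Ab(t)}$. Hence $\A$ is pullback-bounded, and absorption and invariance give $\A(t)\subset\Ab(t)$. Finally, two pullback-bounded attractors attract each other. Being closed and invariant, they coincide.
\end{proof}

\section{The equation and the assumptions}

\subsection*{Notation}
We write $|\cdot|$ and $\la\cdot,\cdot\ra$ for the norm and scalar product of $H=L^2(\Omega)$, and $A$ for the Dirichlet realization of $-\Delta$. For $\ell=0,1,2$, let $H^\ell=\operatorname{dom}(A^{\ell/2})$, with norm $|u|_\ell=|A^{\ell/2}u|$. In particular, $H^1=H^1_0(\Omega)$. The eigenvalues of $A$ are $0<\lambda_1\le\lambda_2\le\cdots$, and $u_j$ are the coefficients of $u$ in a corresponding orthonormal basis. The projector $P_\lambda$ retains the modes with $\lambda_j\le\lambda$, and $Q_\lambda=I-P_\lambda$.

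The letter $c$ denotes positive constants depending only on $\Omega$, on the constants in the assumptions on $V$, and on the bound $W$ below. Constants $C_M$ may also depend on $M$.

\subsection{The problem and the nonlinearity}
With $\varphi=V'$, the problem reads
\begin{equation}\label{P}\tag{P}
\ptt u+\omega\pt u+\mu Au+\varphi(u)=0,\qquad (u(s),\pt u(s))=z\in X:=H^1\times H.
\end{equation}
A solution satisfies the equation in $H^{-1}(\Omega)$, with $(u,\pt u)$ continuous in $X$. We assume that $V\in C^2(\R)$, $V(0)=0$, and
\begin{itemize}
\item[(H0)] $\varphi(0)=0$;
\item[(H1)] $a_0|y|^{q-2}-a_1\le\varphi'(y)\le a_2|y|^{q-2}+a_3$, where $q\in[2,4]$, $a_0,a_2>0$, $a_1,a_3\ge0$, and $a_0>a_1$ if $q=2$.
\end{itemize}
Set $\V(u)=\int_\Omega V(u)\,\dd x$. We integrate (H1), using also $y\varphi(y)-V(y)=\int_0^yr\varphi'(r)\,\dd r$, and find $b_0,b_2>0$ and $b_1,c_0\ge0$ such that
\begin{gather}
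b_0\big(\|u\|_{L^q}^q+|u|^2\big)-b_1\le\V(u)\le b_2\big(\|u\|_{L^q}^q+|u|^2\big),\label{V1}\\
\la\varphi(u),u\ra\ge\V(u)-c_0.\label{V2}
\end{gather}
Also, for real $a,b$,
\begin{equation}\label{pointwise}
|\varphi'(a)|\le c(1+a^2),\qquad|\varphi(a)-\varphi(b)|\le c(1+a^2+b^2)|a-b|.
\end{equation}
H\"older's inequality and the embedding $H^1\subset L^6$ give
\begin{equation}\label{holder}
|u^2g|\le c|u|_1^2\|g\|_{L^6}.
\end{equation}
Consequently, whenever $|u|_1,|p|_1\le M$ and $g\in H^1$,
\begin{equation}\label{lip}
|\varphi(u)-\varphi(p)|\le C_M|u-p|_1,\qquad
|\la\varphi(u)-\varphi(p),g\ra|\le C_M|u-p|\,|g|_1.
\end{equation}
From the formula $\V(u)-\V(p)=\int_0^1\la\varphi(p+r(u-p)),u-p\ra\,\dd r$ we then get
\begin{equation}\label{lipV}
|\varphi(u)|\le C_M,\qquad|\V(u)-\V(p)|\le C_M|u-p|.
\end{equation}
The same formula shows that $\ddt\V(u)=\la\varphi(u),\pt u\ra$ whenever $(u,\pt u)$ is continuous in $X$.

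\subsection{The time-dependent terms}
The damping $\omega$ is continuous, positive and nonincreasing, with $W=\sup\omega<\infty$. Put
$$\eps(t)=\min\Big\{\frac{\omega(t)}2,\frac{b_0}W\Big\}.$$
The function $\mu$ is positive and locally absolutely continuous, and for every $t\in\R$
\begin{equation}\label{M1}\tag{M1}
\mu'(\tau)\le\eps(t)\mu(\tau)\qquad\text{for a.e. }\tau\le t.
\end{equation}

\begin{remark}
Condition (M1) of \cite{DDT3} requires this inequality with $\eps(t)$ replaced by
$$\frac18\min\Big\{1,\omega(t),\frac{c_1}{1+W}\Big\},\qquad c_1=\frac12\min\{qb_0,1\}\le2b_0.$$
That number is smaller than $\eps(t)$. Moreover, an everywhere differentiable $\mu$ satisfying the inequality is locally absolutely continuous, because $\e^{-W\tau}\mu(\tau)$ is monotone. So our assumptions cover those of \cite{DDT3}.
\end{remark}

\subsection{The phase spaces}
For $\ell=0,1$, let $X_t^\ell$ be $H^{1+\ell}\times H^\ell$ with the norm
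$$\|(u,v)\|_{X_t^\ell}=\mu(t)^{1/2}|u|_{1+\ell}+\|u\|_{L^q}+|v|_\ell,$$
and let $X_t=X_t^0$. The energy at time $t$ is
$$\E_t(u,v)=\mu(t)|u|_1^2+\tfrac2q\|u\|_{L^q}^q+|u|^2+|v|^2.$$
A family $\B$ is pullback-bounded exactly when $\sup_{s\le t}\sup_{\B(s)}\E_s<\infty$ for all $t$.

\section{Main results}

The assumptions of Section 3 are in force throughout.

\subsection{The process and its absorber}

\begin{theorem}\label{th:wp}
Problem \eqref{P} generates a process $S(t,s):X_s\to X_t$, whose maps are Lipschitz on bounded sets. There are constants $K_0,K_1$ such that
\begin{equation}\label{diss}
\E_t(S(t,s)z)\le K_0\,\E_s(z)\,\e^{-\eps(t)(t-s)/2}+K_1,\qquad s\le t,\ z\in X_s.
\end{equation}
In particular, $\Ab(t)=\{z:\E_t(z)\le K_1+1\}$ is an absorber.
\end{theorem}

\subsection{Existence of the attractor}
This is the main theorem.

\begin{theorem}\label{th:main}
The process $S(t,s)$ has a unique pullback-bounded global attractor $\A$. For every absorber $\Ab$ and every $t\in\R$, we have $\A(t)=\omega_\Ab(t)\subset\Ab(t)$.
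\end{theorem}

\subsection{Regularity of the attractor}
For the last two results we add the following condition, labeled as in \cite{DDT3}:
\begin{equation}\label{M3}\tag{M3}
\nu(t):=\sup_{\tau\le t}\frac1{\mu(\tau)}<\infty\qquad\text{for all }t\in\R.
\end{equation}

\begin{theorem}\label{th:reg}
If \eqref{M3} holds, then $\|\A(t)\|_{X_t^1}\le h_1(t)$ for all $t$, where $h_1$ is continuous and increasing.
\end{theorem}

\subsection{Dimension of the attractor}
The fractal dimension of a compact set $K\subset X_t$ is $\dim_{X_t}K=\limsup_{r\to0}\log N_r/\log(1/r)$, where $N_r$ is the least number of balls of radius $r$ that cover $K$.

\begin{theorem}\label{th:dim}
If \eqref{M3} holds, then $\dim_{X_t}\A(t)\le h_2(t)<\infty$ for all $t$, where $h_2$ is increasing.
\end{theorem}

The functions $h_1,h_2$ can be computed from the proofs. They depend on $\omega$ and $\mu$ only through $W$, $\eps(\cdot)$ and $\nu(\cdot)$.

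\begin{remark}
In \cite{DDT3}, Theorems \ref{th:main}--\ref{th:dim} assume $V\in C^3$ and a condition (H2), which splits a critical $\varphi$ into a monotone part and a subcritical part. Theorems \ref{th:reg} and \ref{th:dim} also assume there a condition (M2), namely sublinear growth of the integrals of $(\mu')_+/\mu$. None of these is needed here. The explicit Lipschitz constant recorded in \cite[Theorem 4.1]{DDT3} plays no role below, and we do not track it.
\end{remark}

\section{Proof of Theorem \ref{th:wp}}

From now on we fix an arbitrary $t_0\in\R$, consider only times up to $t_0$, and write $\eps=\eps(t_0)$. Thus
\begin{equation}\label{coef}
2\eps\le\omega\le W,\qquad\mu'\le\eps\mu,\qquad\eps W\le b_0.
\end{equation}
All our estimates involve the same quadratic functional,
$$\Lambda[w](t)=\mu(t)|w(t)|_1^2+|\pt w(t)+\eps w(t)|^2.$$
Its square root is a norm of $(w(t),\pt w(t))$. It is equivalent to the norms of $X$ and $X_t$, uniformly on compact time intervals.

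\begin{lemma}\label{lem:linear}
Let $z\in X$ and $f\in L^2(s,t;H)$. The problem
\begin{equation}\label{linear}
\ptt w+\omega\pt w+\mu Aw=f,\qquad(w(s),\pt w(s))=z,
\end{equation}
has a unique solution on $[s,t]$. The function $\Lambda[w]$ is absolutely continuous, and
\begin{equation}\label{basic}
\ddt\Lambda[w]+\eps\Lambda[w]\le\eps^2W|w|^2+2\la f,\pt w+\eps w\ra.
\end{equation}
\end{lemma}

\begin{proof}
The coefficients $w_j$ solve uncoupled linear ODEs. This gives uniqueness, and also existence if $z$ and $f$ involve finitely many modes. In that case, setting $y=\pt w+\eps w$, we compute
\begin{equation}\label{identity}
\ddt\Lambda[w]=(\mu'-2\eps\mu)|w|_1^2-(\omega-\eps)\big(2|y|^2-2\eps\la w,y\ra\big)+2\la f,y\ra.
\end{equation}
Since $2\eps\la w,y\ra\le|y|^2+\eps^2|w|^2$, inequality \eqref{basic} follows from \eqref{coef}. Gronwall's lemma then gives
\begin{equation}\label{linest}
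\|(w,\pt w)(\tau)\|_X^2\le C\Big(\|z\|_X^2+\int_s^\tau|f|^2\Big),\qquad s\le\tau\le t,
\end{equation}
with $C$ uniform for $s,t$ in a compact interval. For general data, \eqref{linest} shows that the solutions with data $P_\lambda z$, $P_\lambda f$ converge in $C([s,t];X)$ as $\lambda\to\infty$. The limit solves \eqref{linear}, and it inherits \eqref{linest} and the integrated form of \eqref{identity}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:wp}]
By \eqref{lip} and \eqref{linest}, the contraction principle gives a unique local solution of \eqref{P}. It continues as long as it stays bounded in $X$. Put $\Phi=\Lambda[u]+2\V(u)$. By \eqref{V1} and $\eps\le W/2$,
$$c^{-1}\E_t(u,\pt u)-2b_1\le\Phi\le c\,\E_t(u,\pt u).$$
We apply \eqref{basic} with $f=-\varphi(u)$, and then use \eqref{coef}, \eqref{V2} and \eqref{V1}:
\begin{align*}
\ddt\Phi+\frac\eps2\Phi&\le\eps\big(\eps W|u|^2+\V(u)-2\la\varphi(u),u\ra\big)\\
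&\le\eps\big(b_0|u|^2-\V(u)+2c_0\big)\le\eps(b_1+2c_0).
\end{align*}
Integrating, with $t_0=t$, we obtain \eqref{diss}. Since $\mu$ has a positive minimum on each compact interval, solutions are global. Lipschitz dependence on bounded sets of data follows from \eqref{lip}, \eqref{linest} and Gronwall's lemma.
\end{proof}

\section{Proof of Theorem \ref{th:main}}

The theorem rests on the following bound for the high modes.

\begin{lemma}\label{lem:tail}
Let $u$ solve \eqref{P}, with $|u|_1+|\pt u|\le M$ on $[s,t]$. Then, for every $L>1$,
\begin{equation}\label{tail}
\Lambda[Q_Lu](t)\le\e^{-\eps(t-s)}\Lambda[u](s)+\frac{C_M}{\eps\log L}.
\end{equation}
\end{lemma}

\begin{proof}
For $1\le\lambda\le L$, set
$$p=P_\lambda u,\qquad w=Q_\lambda u,\qquad D=\V(u)-\V(p),\qquad g_\lambda=|w|\,(1+|\pt p|_1).$$
Then $w$ solves \eqref{linear} with $f=-Q_\lambda\varphi(u)$, while
$$\ddt D=\la\varphi(u),\pt w\ra+\la\varphi(u)-\varphi(p),\pt p\ra.$$
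When we add twice this identity to \eqref{basic}, the term $\la\varphi(u),\pt w\ra$ cancels. For $\Psi=\Lambda[w]+2D$ we are left with
$$\ddt\Psi+\eps\Psi\le\eps^2W|w|^2+2\eps D-2\eps\la\varphi(u),w\ra+2\la\varphi(u)-\varphi(p),\pt p\ra.$$
By \eqref{lip} and \eqref{lipV}, both the right-hand side and $|D|$ are at most $C_Mg_\lambda$. We integrate in time and use $\Lambda[Q_Lu]\le\Lambda[w]\le\Lambda[u]$ to get
\begin{multline}\label{preaverage}
\Lambda[Q_Lu](t)-\e^{-\eps(t-s)}\Lambda[u](s)\\
\le C_M\Big(g_\lambda(t)+g_\lambda(s)+\int_s^t\e^{-\eps(t-\tau)}g_\lambda(\tau)\,\dd\tau\Big).
\end{multline}

The left-hand side does not depend on $\lambda$, so we may average. For $u\in H^1$ and $v\in H$,
\begin{align*}
\int_0^\infty|Q_\lambda u|^2\,\dd\lambda&=\sum_ju_j^2\int_0^{\lambda_j}\dd\lambda=|u|_1^2,\\
\int_0^\infty|P_\lambda v|_1^2\,\frac{\dd\lambda}{\lambda^2}&=\sum_j\lambda_jv_j^2\int_{\lambda_j}^\infty\frac{\dd\lambda}{\lambda^2}=|v|^2.
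\end{align*}
Since also $\int_1^\infty\lambda^{-2}\,\dd\lambda=1$, the Cauchy--Schwarz inequality gives, at each time in $[s,t]$,
$$\int_1^\infty g_\lambda\,\frac{\dd\lambda}\lambda\le|u|_1\big(1+|\pt u|\big)\le M(1+M).$$
Now integrate \eqref{preaverage} over $[1,L]$ against $\dd\lambda/\lambda$. The left-hand side is multiplied by $\log L$. The right-hand side becomes at most $C_M(2+1/\eps)$. As $2\le W/\eps$, this proves \eqref{tail}.
\end{proof}

\begin{proof}[Conclusion of the proof of Theorem \ref{th:main}]
We check the hypothesis of Proposition \ref{prop:abstract}. Let $\B$ be pullback-bounded, let $S(t,s_n)z_n$ be a $\B$-sequence, and take $t_0=t$. Denote the corresponding solutions by $u^n$. By \eqref{diss}, $\Lambda[u^n]\le R$ on $[s_n,t]$, with $R$ independent of $n$.

Fix $s<t$. Since $\min_{[s,t]}\mu>0$, Lemma \ref{lem:tail} applies on $[s,t]$ to all $u^n$ with $s_n\le s$, with one and the same $M$. Hence
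$$\lim_{L\to\infty}\limsup_{n\to\infty}\Lambda[Q_Lu^n](t)\le R\,\e^{-\eps(t-s)}.$$
As $s$ is arbitrary, the left-hand side is zero. Thus, for each $\delta>0$, all but finitely many terms of the bounded sequence $S(t,s_n)z_n$ lie within $\delta$ of a fixed finite-dimensional subspace. The sequence is therefore totally bounded in $X_t$, and has a convergent subsequence.
\end{proof}

\section{Proof of Theorem \ref{th:reg}}

In this section and the next we assume \eqref{M3} and write $\nu=\nu(t_0)$. Constants $C$ may depend on $\eps$ and $\nu$, besides the quantities allowed for $c$. It suffices to prove bounds of this type that are valid for all $t\le t_0$. Indeed, $t_0$ is arbitrary, and a function bounded above on every half-line $(-\infty,t_0]$ has a continuous increasing majorant.

A \emph{trajectory} will mean a solution on $(-\infty,t_0]$ with $(u(t),\pt u(t))\in\A(t)$ at all times. By invariance, every point of $\A(t)$, $t\le t_0$, lies on a trajectory. Since $\A$ is contained in the absorber of Theorem \ref{th:wp}, all trajectories satisfy $\Lambda[u]\le c$, and so $|u|_1+|\pt u|\le C$. Letting $s\to-\infty$ in \eqref{tail}, we see that they take values in a set
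$$\K=\Big\{h\in H^1:\ |h|_1\le C,\quad|Q_Lh|_1^2\le\frac C{\log L}\ \text{ for all }L>1\Big\}.$$
Note that $P_\lambda\K\subset\K$.

We shall use the following bounded substitute for $A^{1/2}$:
$$B_\lambda=A^{1/2}P_\lambda+\lambda^{1/2}Q_\lambda.$$
It multiplies the $j$-th mode by $\min\{\lambda_j,\lambda\}^{1/2}$. Hence $|B_\lambda h|\le|h|_1$ and $|B_\lambda h|\le\lambda^{1/2}|h|$. The next lemma gives both remaining theorems.

\begin{lemma}\label{lem:stable}
Let $u,\bar u$ be trajectories and $\lambda>0$. If $w=u-\bar u$ or $w=B_\lambda u$, then
\begin{equation}\label{stable}
\ddt\Lambda[w]+\frac\eps2\Lambda[w]\le C|w|^2,
\end{equation}
with $C$ independent of $u$, $\bar u$ and $\lambda$.
\end{lemma}

\begin{proof}
Let $h\in\K$ and $L>1$. We have $h^2\le2(Q_Lh)^2+2(P_Lh)^2$ and $\|P_Lh\|_{L^\infty}^2\le c|P_Lh|_2^2\le CL$. By \eqref{holder},
$$|(1+h^2)g|\le\frac C{\log L}\|g\|_{L^6}+CL|g|.$$
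Put $\delta=\eps/(16\sqrt\nu)$ and $p=P_\lambda u$. Recall \eqref{pointwise} and the elliptic estimate $\|\nabla p\|_{L^6}\le c|p|_2$. Fixing $L$ large enough, independently of $\lambda$, we obtain
\begin{align*}
|\varphi(h)-\varphi(k)|&\le\delta|h-k|_1+C|h-k|\qquad(h,k\in\K),\\
|\varphi(p)|_1=|\varphi'(p)\nabla p|&\le\delta|p|_2+C|p|_1.
\end{align*}
Here $\varphi(p)\in H^1$ because $p$ is smooth on $\overline\Omega$ and vanishes on $\partial\Omega$, and $\varphi(0)=0$.

In both cases $w$ solves \eqref{linear} with a right-hand side such that
$$|f|\le2\delta|w|_1+C|w|.$$
For $w=u-\bar u$ this follows from the first of the two estimates. For $w=B_\lambda u$ we have $f=-B_\lambda\varphi(u)$, and
\begin{equation}\label{Bphi}
\begin{aligned}
|f|&\le|\varphi(p)|_1+\lambda^{1/2}|\varphi(u)-\varphi(p)|\\
&\le\delta\big(|p|_2+\lambda^{1/2}|Q_\lambda u|_1\big)+C\big(|p|_1+\lambda^{1/2}|Q_\lambda u|\big)\\
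&\le2\delta|w|_1+C|w|.
\end{aligned}
\end{equation}
Since $|w|_1^2\le\nu\Lambda[w]$, the last term in \eqref{basic} is at most
$$2|f|\,\Lambda[w]^{1/2}\le\frac\eps4\Lambda[w]+C|w|\,\Lambda[w]^{1/2}\le\frac\eps2\Lambda[w]+C|w|^2.$$
This proves \eqref{stable}.
\end{proof}

\begin{proof}[Conclusion of the proof of Theorem \ref{th:reg}]
Along a trajectory, $|B_\lambda u|\le|u|_1\le C$ and $\Lambda[B_\lambda u]\le\lambda\Lambda[u]\le c\lambda$. Therefore \eqref{stable} gives
$$\Lambda[B_\lambda u](t)\le c\lambda\,\e^{-\eps(t-s)/2}+C,\qquad s\le t\le t_0.$$
Let $s\to-\infty$, and then $\lambda\to\infty$. By monotone convergence,
$$\mu(t)|u(t)|_2^2+|\pt u(t)+\eps u(t)|_1^2\le C.$$
Together with $|u|_1\le C$, this yields $\|\A(t)\|_{X_t^1}\le C$ for all $t\le t_0$.
\end{proof}

\section{Proof of Theorem \ref{th:dim}}

We measure the distance at time $t$ between two trajectories by $\Lambda[u-\bar u](t)^{1/2}$. Define $T$ by $\e^{-\eps T/2}=1/8$, and let $s\le t_0-T$. For $w=u-\bar u$ we have $|w|_1^2+|\pt w|^2\le C\Lambda[w]$. Hence \eqref{stable} and Gronwall's lemma give constants $C_1,C_2$, independent of $s$, such that
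\begin{gather}
\max_{[s,s+T]}\big(|w|_1^2+|\pt w|^2\big)\le C_1\Lambda[w](s),\label{growth}\\
\Lambda[w](s+T)\le\frac18\Lambda[w](s)+C_2\max_{[s,s+T]}|w|^2.\label{contraction}
\end{gather}
By the Arzel\`a--Ascoli theorem, the set
$$Z=\big\{\xi\in C([0,T];H^1)\cap C^1([0,T];H):\ |\xi|_1^2+|\pt\xi|^2\le C_1\text{ on }[0,T]\big\}$$
is totally bounded in $C([0,T];H)$. Split it into $N$ pieces of diameter at most $(8C_2)^{-1/2}$ in that space. An explicit $N$ is obtained by rounding finitely many modes of $\xi$ at finitely many times.

Let $\U$ be a nonempty set of trajectories of diameter at most $r>0$ at time $s$, and fix $u_*\in\U$. By \eqref{growth}, the function $r^{-1}(u-u_*)(s+\cdot)$ lies in $Z$ for each $u\in\U$. If $u$ and $\bar u$ give functions in the same piece, then \eqref{contraction} yields
$$\Lambda[u-\bar u](s+T)\le\frac{r^2}8+\frac{r^2}8=\frac{r^2}4.$$
So $\U$ is the union of at most $N$ sets of diameter at most $r/2$ at time $s+T$.

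Since $\Lambda[u]\le c$, the set of all trajectories has diameter at most a fixed $r_0$ at every time. Given $t\le t_0$, we start at time $t-kT$ and subdivide $k$ times. This covers $\A(t)$ by $N^k$ sets of diameter at most $2^{-k}r_0$, in a norm equivalent to that of $X_t$. Consequently $\dim_{X_t}\A(t)\le\log_2N$ for all $t\le t_0$. \qed

\begin{thebibliography}{99}

\bibitem{ACH} J. Arrieta, A. N. Carvalho, J. K. Hale, \emph{A damped hyperbolic equation with critical exponent}, Comm. Partial Differential Equations \textbf{17} (1992), 841--866.

\bibitem{Ball} J. M. Ball, \emph{Global attractors for damped semilinear wave equations}, Discrete Contin. Dyn. Syst. \textbf{10} (2004), 31--52.

\bibitem{CL} I. Chueshov, I. Lasiecka, \emph{Long-time behavior of second order evolution equations with nonlinear damping}, Mem. Amer. Math. Soc. \textbf{195} (2008), no. 912.

\bibitem{CKSTT} J. Colliander, M. Keel, G. Staffilani, H. Takaoka, T. Tao, \emph{Almost conservation laws and global rough solutions to a nonlinear Schr\"odinger equation}, Math. Res. Lett. \textbf{9} (2002), 659--682.

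\bibitem{CPT} M. Conti, V. Pata, R. Temam, \emph{Attractors for processes on time-dependent spaces. Applications to wave equations}, J. Differential Equations \textbf{255} (2013), 1254--1277; arXiv:1209.5885.

\bibitem{DDT1} F. Di Plinio, G. S. Duane, R. Temam, \emph{Time-dependent attractor for the oscillon equation}, Discrete Contin. Dyn. Syst. \textbf{29} (2011), 141--167; arXiv:1009.2529.

\bibitem{DDT3} F. Di Plinio, G. S. Duane, R. Temam, \emph{The 3-dimensional oscillon equation}, Boll. Unione Mat. Ital. (9) \textbf{5} (2012), 19--54; arXiv:1307.1777.

\bibitem{FGGIRS} E. Farhi, N. Graham, A. H. Guth, N. Iqbal, R. R. Rosales, N. Stamatopoulos, \emph{Emergence of oscillons in an expanding background}, Phys. Rev. D \textbf{77} (2008), 085019.

\bibitem{HR} J. K. Hale, G. Raugel, \emph{Regularity, determining modes and Galerkin methods}, J. Math. Pures Appl. \textbf{82} (2003), 1075--1136.

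\bibitem{Kh} A. Kh. Khanmamedov, \emph{Global attractors for von Karman equations with nonlinear interior dissipation}, J. Math. Anal. Appl. \textbf{318} (2006), 92--101.

\bibitem{KL} P. E. Kloeden, J. A. Langa, \emph{Flattening, squeezing and the existence of random attractors}, Proc. R. Soc. A \textbf{463} (2007), 163--181.

\bibitem{LCS} D. Li, Q. Chang, C. Sun, \emph{Pullback attractors for a critical degenerate wave equation with time-dependent damping}, arXiv:1911.11432.

\bibitem{LMZZ} C. Liu, F. Meng, C. Zhang, C. Zhao, \emph{Well-posedness and pullback attractors for weakly damped wave equations with time-dependent low-regularity forcing}, arXiv:2611.41243.

\bibitem{MWZ} Q. Ma, S. Wang, C. Zhong, \emph{Necessary and sufficient conditions for the existence of global attractors for semigroups and applications}, Indiana Univ. Math. J. \textbf{51} (2002), 1541--1559.

\bibitem{MP} J. M\'alek, D. Pra\v z\'ak, \emph{Large time behavior via the method of $\ell$-trajectories}, J. Differential Equations \textbf{181} (2002), 243--279.

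\bibitem{MYZ} F. Meng, M. Yang, C. Zhong, \emph{Attractors for wave equations with nonlinear damping on time-dependent space}, Discrete Contin. Dyn. Syst. Ser. B \textbf{21} (2016), 205--225.

\bibitem{MRW} I. Moise, R. Rosa, X. Wang, \emph{Attractors for non-compact semigroups via energy equations}, Nonlinearity \textbf{11} (1998), 1369--1393.

\bibitem{PZ} V. Pata, S. Zelik, \emph{A remark on the damped wave equation}, Commun. Pure Appl. Anal. \textbf{5} (2006), no. 3.

\bibitem{Pr} M. Prizzi, \emph{Regularity of invariant sets in semilinear damped wave equations}, arXiv:0903.2782.

\bibitem{SCD} C. Sun, D. Cao, J. Duan, \emph{Non-autonomous dynamics of wave equations with nonlinear damping and critical nonlinearity}, Nonlinearity \textbf{19} (2006), 2645--2665; arXiv:math/0607774.

\bibitem{Tao} T. Tao, \emph{Exploring the toolkit of Jean Bourgain}, Bull. Amer. Math. Soc. \textbf{58} (2021), 155--171.

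\bibitem{Tar} L. Tartar, \emph{Interpolation non lin\'eaire et r\'egularit\'e}, J. Funct. Anal. \textbf{9} (1972), 469--489.

\bibitem{Tem} R. Temam, \emph{Infinite-dimensional dynamical systems in mechanics and physics}, 2nd ed., Springer, New York, 1997.

\bibitem{Zel} S. Zelik, \emph{Asymptotic regularity of solutions of a nonautonomous damped wave equation with a critical growth exponent}, Commun. Pure Appl. Anal. \textbf{3} (2004), 921--934.

\end{thebibliography}

\end{document}
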